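\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\mathrm{TV}}

\title{Competitive erosion and the cutoff phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In competitive erosion, blue and red random walkers take turns capturing each other's sites. Ganguly, Levine, Peres and Propp showed that on the $n\times n$ cylinder a flat interface forms in $O(n^2)$ steps. We determine the total variation mixing time of this chain. If a fraction $\alpha$ of the sites is blue, it is
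\[
\frac{n^2\log n}{2\pi\bigl(\tanh 2\pi\alpha+\tanh 2\pi(1-\alpha)\bigr)}+O(n^2\log\log n),
\]
and the chain has cutoff. The proof rests on sums of discrete harmonic functions over the blue set.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\emph{Competitive erosion} is a Markov chain, invented by Propp, in which two internal DLA clusters grow at each other's expense. We consider it on the cylinder $V=\Z_n\times\{0,\dots,n\}$, with a loop at each site of the two end rows so that every degree is $4$. Fix $\alpha\in(0,1)$ and put $k=\lfloor\alpha n(n+1)\rfloor$. A state is a set $S_t\subset V$ of $k$ {\bf blue} sites; the other sites are {\bf red}. A blue walker starts at a uniform site of the bottom row and performs simple random walk until it reaches a red site $X_t$. We set $S_{t+1/2}=S_t\cup\{X_t\}$. A red walker then starts at a uniform site of the top row and walks until it reaches a site $Y_t\in S_{t+1/2}$. We set $S_{t+1}=S_{t+1/2}\setminus\{Y_t\}$.

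Ganguly, Levine, Peres and Propp \cite{GLPP} proved that this chain has a unique stationary law $\pi$, and that from any initial state the two colors separate along a nearly horizontal interface in $O(n^2)$ steps. Ganguly and Peres \cite{GP} proved the analogous theorem in smooth planar domains. They pointed out that $n^2$ is only the time needed to reach equilibrium in a macroscopic sense, and left the order of the true mixing time as an open problem \cite[\S2]{GP}. We know of no previous polynomial upper bound in either setting. Here we solve the problem on the cylinder, where we also find the leading constant.

The answer can be guessed from the picture that Jerison, Levine and Sheffield \cite{JLS} developed for internal DLA. Suppose that the interface is the graph of a function $h_t$ on $\Z_n$. Blue walkers tend to stop where $h_t$ is low, and red walkers where it is high. To first order, the Fourier modes of $h_t$ should then be Ornstein--Uhlenbeck processes. The slowest mode relaxes at the rate
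\begin{equation}\label{e.gamma}
\gamma=\frac{2\pi}{n^2}\bigl(\tanh 2\pi\alpha+\tanh 2\pi(1-\alpha)\bigr).
\end{equation}
Its amplitude can be of order $n$ at the start and should be of order $1$ in equilibrium, so it needs time $\gamma^{-1}\log n$ to equilibrate.

This picture says little about total variation. Two interfaces whose heights differ by $O(1)$ still disagree at about $n$ sites. Moreover, the interface need not be a graph: a site of disagreement may lie in a region where the colors are mixed, out of reach of both walkers. The main point of the proof is that such regions delay a disagreement by at most a constant factor on average.

\subsection{Main result}

Let $P$ be the transition matrix for a full step, and let
\[
d(t)=\max_{|S|=k}\|P^t(S,\cdot)-\pi\|_{\TV},\qquad t_*=\gamma^{-1}\log n .
\]

\begin{theorem}\label{t.cutoff} {\em (Cutoff)}
There is a constant $C=C(\alpha)$ such that, as $n\to\infty$,
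\[
d\bigl(\lfloor t_*-Cn^2\log\log n\rfloor\bigr)\to1
\qquad\text{and}\qquad
d\bigl(\lceil t_*+Cn^2\log\log n\rceil\bigr)\to0 .
\]
\end{theorem}

\begin{remark}
We expect the true window to be of order $n^2$. We also expect cutoff at a time of order $n^2\log n$ in the curved domains of \cite{GP}. Neither statement is proved here; our argument uses the translation invariance of the cylinder.
\end{remark}

\subsection{Many discrepancies and one discrepancy}

Theorem~\ref{t.cutoff} comes from two estimates of different kinds. Put $n_1=\lfloor k/n\rfloor$ and $n_2=n-n_1$, and from now on number the rows $-n_1,\dots,n_2$. Write $x(z)$ and $y(z)$ for the coordinates of a site $z$. Call a set $S$ {\bf $H$-flat} if
\[
\{y\le -H\}\subset S\subset\{y<H\},
\]
and define
\[
W(S)=\frac1n\sum_{z\in S\triangle\{y<0\}}|y(z)| .
\]
When the interface is a graph, $W$ is about half its mean square height. The first estimate says that $W$ decays at the rate predicted above.

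\begin{theorem}\label{t.relax} {\em (Relaxation of the interface)}
Suppose that $S_0$ is $H$-flat, where $n^{2/3}\le H\le n/(2\log^2n)$. Then for every integer $t\in[0,2t_*]$,
\[
\frac1{n^2}\sum_{s=t}^{t+n^2-1}\EE W(S_s)\le C\bigl(H^2e^{-2\gamma t}+\log n\bigr).
\]
\end{theorem}

Two sets of the same size are {\bf adjacent} if they have the form $S\cup\{z\}$ and $S\cup\{z'\}$. The second estimate says that after $n^2$ steps, the displacement of one particle can be detected only with probability about $1/n$.

\begin{theorem}\label{t.one} {\em (Forgetting one particle)}
For each $\theta\in(0,1/3)$ there are $c,C>0$ with the following property. If $A$ and $A'$ are adjacent $n^{1-\theta}$-flat sets of size $k$, and $n^2\le t\le n^2\log n$, then
\[
\|P^t(A,\cdot)-P^t(A',\cdot)\|_{\TV}\le \frac{C\log^2n}{n}\,e^{-ct/n^2}+Cn^{-20}.
\]
\end{theorem}

\subsection{Comparing competitive erosion and internal DLA}

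The key idea of \cite{JLS} is to measure a cluster by summing discrete harmonic functions over it, which in internal DLA produces martingales. In competitive erosion the test functions must have singularities, and the drift of the sum is read off from the singularity. We use this in three ways. A function that is harmonic off one row gives the lower bound, in the manner of Wilson \cite{Wilson}. The sum of squares over a Dirichlet orthonormal basis gives Theorem~\ref{t.relax}; this is the $H^{-1}$ norm, a classical tool for the Stefan problem \cite{Brezis}. Finally, we take a dipole like the one in \cite{JLS1} and attach its pole to the moving site at which two copies of the chain disagree. This bounds the speed of that site from both sides (Lemma~\ref{l.speed}).

The closest mixing result is due to Levine and Silvestri \cite{LS}. They showed that internal DLA on a cylinder forgets a typical profile after a number of particles between orders $n^2$ and $n^2\log n$. Their coupling uses the abelian property, which is lost when there are two colors.

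Several other ingredients come from elsewhere. The use of electrical resistance in Lemma~\ref{l.flow} follows \cite{GLPP}, and the pair chain of \S\ref{ss.pair} is a piece of the diffusive sorting process defined there. It is an instance of a second-class particle \cite{Liggett}. The reduction to adjacent sets is path coupling \cite{BD}. Collisions of walks that move on an arbitrary schedule are studied in \cite{CTW}. Steering large scales by a small change of measure while small scales contract, as we do in \S\ref{ss.one}, is familiar from stochastic PDE \cite{HM}. Fluctuations of the erosion interface are the subject of \cite{Nicoletti}; we need only the rough bound of Lemma~\ref{l.flat}.

\section{The interface}

Throughout, $n$ is large, and constants $c,C$ depend only on $\alpha$ (and on $\theta$ in \S\ref{s.one}). Lengths and times are rounded when necessary. We use standard facts about simple random walk without comment: the maximum principle, Harnack's inequality, gambler's ruin, and estimates for the potential kernel and the half-plane Poisson kernel. They can be found in \cite{LL}.

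Reflecting $y\mapsto-y$ and exchanging the colors interchanges the two walkers and preserves flatness. This operation is what we mean by ``symmetry.''

\subsection{Discrete harmonic functions}

Let $Lf(z)=\sum_{w\sim z}(f(z)-f(w))$, and let $\ip{\cdot}{\cdot}$ be the inner product for counting measure. Let $G_S(z,w)$ be one quarter of the expected number of visits to $w$ by a walk from $z$ before it leaves $S$. This function is symmetric. With $\mu_B$ and $\mu_R$ the uniform measures on the bottom and top rows, put
\[
u_S=\sum_z\mu_B(z)G_S(z,\cdot),\qquad u^S=\sum_z\mu_R(z)G_{V\setminus S}(z,\cdot).
\]
If $X$ and $Y$ are the sites where a blue and a red walker stop when the blue set is $S$, then optional stopping gives
\begin{equation}\label{e.dynkin}
\EE f(X)=\ip{\mu_B}f-\ip{u_S}{Lf},\qquad \EE f(Y)=\ip{\mu_R}f-\ip{u^S}{Lf}.
\end{equation}
The function $u_S$ increases with $S$, and equals $(m-y)_+/n$ when $S=\{y<m\}$.

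For $j\in\Z_n$, define $\kappa_j\ge0$ by $\cosh\kappa_j=2-\cos(2\pi j/n)$. Let
\[
\psi_j(y)=\frac{\cosh\kappa_j(n_i+\frac12-|y|)}{\cosh\kappa_j(n_i+\frac12)},
\]
with $i=1$ for $y\le0$ and $i=2$ for $y\ge0$. The function $e^{2\pi ijx/n}\psi_j(y)$ is harmonic off row $0$, and
\begin{equation}\label{e.modes}
\begin{gathered}
L\bigl(e^{2\pi ijx/n}\psi_j\bigr)=\omega_j\,e^{2\pi ijx/n}1_{\{y=0\}},\\
\omega_j=\sinh\kappa_j\,\bigl[\tanh\kappa_j(n_1+\tfrac12)+\tanh\kappa_j(n_2+\tfrac12)\bigr].
\end{gathered}
\end{equation}
Among $j\ne0$, the smallest $\omega_j$ is $\omega_1$. The number $\omega_1/n$ agrees with \eqref{e.gamma} up to a factor $1+O(1/n)$. Such a factor does not affect any of our theorems, so from now on $\gamma=\omega_1/n$.

Define the column heights of $S$, their mean, and their mean absolute value by
\[
h(x)=\#\{y:(x,y)\in S\}-n_1,\qquad \bar h=\frac1n\sum_xh(x),\qquad \|h\|=\frac1n\sum_x|h(x)|.
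\]
Symmetry replaces $h$ by $1-h$. Let $a_+(x)$ count the blue sites of column $x$ with $y\ge1$, and let $a_-(x)$ count the red sites with $y\le-1$. Then
\begin{equation}\label{e.columns}
|h|\le\max(a_+,a_-)+1,\qquad \sum_x(a_+^2+a_-^2)\le2nW .
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{e.count}
\frac1n\sum_x(a_++a_-)\le2\sqrt W,\qquad
\|h\|\le\frac1n|S\triangle\{y<0\}|\le2\sqrt W+1 .
\end{equation}

\begin{lemma}\label{l.flow}
Suppose that the bottom row is blue and the top row is red. Then
\[
\beta(S):=\bar h-\EE y(X)\ge0,\qquad \beta'(S):=\EE y(Y)-\bar h+1\ge0 .
\]
Moreover, for $0<\eps\le1$,
\[
\frac1n\sum_x\bigl|nu_S(x,0)-h(x)_+\bigr|\le3\beta/\eps+\eps\|h\|,
\]
and the same bound holds with $u^S,1-h,\beta'$ in place of $u_S,h,\beta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the blue walker. Let $U=nu_S$, and let $Q$ be the sum of $U$ over the bottom row. Taking $f=y$ in \eqref{e.dynkin} gives
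\begin{equation}\label{e.meanheight}
\EE y(X)=-n_1+Q/n .
\end{equation}
Let $b(x)\le h(x)$ be the height of the lowest red site of column $x$. Let $J$ be the flow that sends one unit up each column from the bottom row to height $b(x)$, and let $I(z,w)=U(z)-U(w)$. In $\ell^2$ of the edges,
\[
\|I\|_2^2=\ip U{LU}=Q,\qquad \ip IJ=Q,\qquad \|J\|_2^2=\sum_x(b(x)+n_1).
\]
Therefore
\[
n\beta=\|I-J\|_2^2+\sum_x(h(x)-b(x))\ge0 .
\]
Since $U(x,b(x))=0$, the difference $U(x,0)-b(x)_+$ is, up to sign, the sum of $I-J$ over the $|b(x)|$ edges between heights $0$ and $b(x)$. Cauchy--Schwarz gives
\[
\frac1n\sum_x|U(x,0)-b(x)_+|\le\sqrt{(\|h\|+\beta)\beta}.
\]
Replacing $b$ by $h$ costs at most $\beta$, and the lemma follows.
\end{proof}

\subsection{Flatness}

Let $\eps_0=\min(\alpha,1-\alpha)/4$ and $M_m=\#\{z\in S:y(z)\ge m\}$.

\begin{lemma}\label{l.levels}
Let $S$ be $2\eps_0n$-flat.
\begin{itemize}
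\item[(a)] For $m\ge0$ we have $\EE(y(Y)-m)_+\ge M_{m+1}/n$.
\item[(b)] There is $c_0\in(0,1)$ such that, if $|\bar h-\frac12|\le1$ and $m\ge3$, then
\[
\EE(y(X)-m)_+\le(1-c_0m/n)M_m/n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $m<2\eps_0n$, since otherwise all the terms vanish.

(a) Let $\tilde Y$ be the site where the same red walk first hits $S\cup\{y\le m\}$. Then $y(\tilde Y)\ge m$, and $\tilde Y=Y$ if $y(\tilde Y)>m$. Hence $(y(Y)-m)_+\ge y(\tilde Y)-m$. Lemma~\ref{l.flow} gives $\EE y(\tilde Y)\ge m+M_{m+1}/n$.

(b) Let $\tilde S=S\cup\{y<m\}$, with blue stopping site $\tilde X$. The function $u_{\tilde S}-u_S$ is nonnegative, and it is harmonic on $\{y\le-2\eps_0n\}$. By \eqref{e.meanheight} and Lemma~\ref{l.flow}, its sum over the bottom row is
\[
\EE y(\tilde X)-\EE y(X)\ge m-\bar h\ge m/2 .
\]
Reflect it across the bottom of the cylinder and apply Harnack's inequality. This shows that it is at least $c_0m/n$ on the whole bottom row. As $u_{\tilde S}\le1$, we get $u_S\le(1-c_0m/n)u_{\tilde S}$ on that row, and hence everywhere by the maximum principle. Now take $f=(y-m)_+$ in \eqref{e.dynkin}:
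\[
\EE(y(X)-m)_+=\sum_xu_S(x,m)\le(1-c_0m/n)\,\EE(y(\tilde X)-m).
\]
The last expectation is at most $M_m/n$, by Lemma~\ref{l.flow} applied to $\tilde S$.
\end{proof}

\begin{lemma}\label{l.flat}
Let $n^{2/3}\le H\le\eps_0n$. Suppose that $S_0$ is $H$-flat with $\bigl||S_0|-k\bigr|\le1$, and let the first walker have either color. With probability at least $1-n^{-20}$, the set $S_t$ is $(H+\sqrt n)$-flat for all $t\le n^3$, and $H/2$-flat for all $t\in[C_1n^2,n^3]$.
\end{lemma}

\begin{proof}
Put $m_0=\lceil H/4\rceil$ and $a=c_0m_0/(2n)$, and define
\[
\Phi(S)=\sum_{m\ge m_0}e^{a(m-m_0)}\sum_{z\in S}(y(z)-m)_+,\qquad
\Sigma(S)=\sum_{m\ge m_0}e^{a(m-m_0)}M_m .
\]
The inner sum in $\Phi$ equals $\sum_{m'>m}M_{m'}$, so $\Phi\le\Sigma/(e^a-1)\le\Sigma/a$.

Let $\tau$ be the first time that $(H+\sqrt n)$-flatness fails. Before $\tau$, Lemma~\ref{l.levels} bounds the expected change of $\Phi$ over a blue half-step followed by a red one by
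\[
\frac1n\Bigl[(1-2a)\Sigma-e^{-a}(\Sigma-M_{m_0})\Bigr]\le-\frac{a^2}n\Phi+2n .
\]
Thus, at each time $t$ at which a blue walker is due,
\[
\EE[\Phi(S_t);\tau>t]\le n^5\bigl(e^{a(H-m_0)-a^2t/n}+1\bigr).
\]
A blue site at height $y>m_0$ forces $\Phi\ge e^{a(y-1-m_0)}$. The probability that $\tau>t$ and some blue site has height at least $y$ is therefore at most
\[
n^6\bigl(e^{-a(y-H)-a^2t/n}+e^{-a(y-m_0)}\bigr).
\]
We have $a\sqrt n\ge cn^{1/6}$, and $a^2t/n\ge aH$ for $t\ge C_1n^2$. So this bound is at most $e^{-cn^{1/6}}$ when $y=H+\sqrt n-2$. The same is true when $y=H/2-2$ and $t\ge C_1n^2$. A half-step raises the highest blue site by at most one. Sum over $t\le n^3$, and treat the lowest red site by symmetry.
\end{proof}

We take one input from \cite[Theorem 2]{GLPP}. For each $\eps>0$ there are $c,C>0$ such that, from any initial state, the chain reaches an $\eps n$-flat set by time $Cn^2$ with probability at least $1-e^{-cn}$. Following this by $O(\log(n/H))$ applications of Lemma~\ref{l.flat} gives the next statement.

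\begin{corollary}\label{c.flat}
Let $n^{2/3}\le H\le\eps_0n$. From any initial state, with probability at least $1-n^{-19}$, the set $S_t$ is $H$-flat for all $t\in[C_2n^2\log(n/H),n^3]$. In particular, a sample from $\pi$ is $H$-flat with probability at least $1-n^{-19}$.
\end{corollary}

\subsection{Energy decay: Proof of Theorem \ref{t.relax}}

Let $S$ have size $k$ and be $H'$-flat, where $H'=n/\log^2n$. Put
\[
\sigma=1_S-1_{\{y<0\}}-\bar h\,1_{\{y=0\}} .
\]
Here $\bar h=k/n-n_1\in[0,1)$. So $\sigma$ has sum zero, is nonnegative on $S$ and nonpositive off $S$, and $W=\ip\sigma y/n$. Solve $Lv=\sigma$ and set $\|\sigma\|_*^2=\ip\sigma v$. This number equals $\sum_i\ip\sigma{f_i}^2$ for any Dirichlet orthonormal basis $(f_i)$. It is also the least energy of a flow with divergence $\sigma$. Let $q(y)=\sum_{m\ge1}(y-m)_+$, and define
\[
\En(S)=\|\sigma\|_*^2+2\ip\sigma{q(y)-q(-y)}\ge0 .
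\]

We first compute the drift of $\En$ over a full step, with stopping sites $X$ and $Y$. We have
\[
\|\sigma+\delta_X-\delta_Y\|_*^2-\|\sigma\|_*^2=2v(X)-2v(Y)+\|\delta_X-\delta_Y\|_*^2 .
\]
The last term is an effective resistance in $V$, so it is at most $C\log n$. Since $L(-y/n)=\mu_B-\mu_R$, formula \eqref{e.dynkin} gives
\[
\EE[v(X)-v(Y)]=-W-\ip{u_S}\sigma+\EE\ip{u^{S\cup\{X\}}}\sigma .
\]
Off the top row, $-Lq=1_{\{y\ge1\}}$. Hence
\[
\ip{u_S}\sigma\ge\sum_{y(z)\ge1}u_S(z)=\EE q(y(X)).
\]
In the same way, $-\EE\ip{u^{S\cup\{X\}}}\sigma\ge\EE q(-y(Y))$. These two terms cancel against the drift of the second part of $\En$, and what remains is
\[
\EE[\En(S_1)-\En(S)]\le-2W-2\,\EE q(y(Y))-2\,\EE q(-y(X))+C\log n .
\]
Sum Lemma~\ref{l.levels}(a) and its symmetric version over $m\ge1$. By \eqref{e.count},
\[
\EE q(y(Y))+\EE q(-y(X))\ge W-\frac1n\sum_x(a_++a_-)\ge W-2\sqrt W .
\]
With $\eps=1/\log n$, we conclude that
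\begin{equation}\label{e.drift}
\EE[\En(S_1)-\En(S)]\le-(4-\eps)W+C\log n .
\end{equation}

Next we compare $\En$ with $W$. Let $\sigma_0=(h-\bar h)1_{\{y=0\}}$. Expanding in the modes \eqref{e.modes} and using \eqref{e.columns},
\[
\|\sigma_0\|_*^2\le\frac1{\omega_1}\sum_xh(x)^2\le\frac{2(1+\eps)W+2/\eps}{\gamma}.
\]
Moving the mass of $\sigma$ vertically to row $0$ defines a flow with divergence $\sigma-\sigma_0$. This flow is at most $H'$ on each edge, and its absolute values sum to $nW$. So $\|\sigma-\sigma_0\|_*^2\le H'nW$. The second part of $\En$ is also at most $H'nW$. Since
\[
\|\sigma\|_*^2\le(1+\eps)\|\sigma_0\|_*^2+\frac2\eps\|\sigma-\sigma_0\|_*^2
\]
and $H'=\eps^2n$, we obtain
\begin{equation}\label{e.compare}
\En\le(1+C\eps)\frac{2W}\gamma+Cn^2\log n .
\end{equation}

By \eqref{e.drift} and \eqref{e.compare}, the drift of $\En$ is at most $-2\gamma(1-C\eps)\En+C\log n$. By Lemma~\ref{l.flat}, the chain in Theorem~\ref{t.relax} stays $H'$-flat until time $n^3$, except on an event of probability $n^{-20}$. That event is negligible because $\En\le n^5$ always. Also $\En(S_0)\le Cn^2H^2$, and $\eps\gamma t\le2$ for $t\le2t_*$. It follows that
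\[
\EE\,\En(S_t)\le Cn^2\bigl(H^2e^{-2\gamma t}+\log n\bigr).
\]
Summing \eqref{e.drift} over the next $n^2$ steps proves the theorem. \qed

\medskip
Starting the chain from $\pi$ and using Corollary~\ref{c.flat}, we also get
\begin{equation}\label{e.piW}
\EE_\pi W\le C\log n .
\end{equation}

\subsection{The slowest mode: Proof of the lower bound in Theorem \ref{t.cutoff}}

Let $f=\cos(2\pi x/n)\psi_1(y)$ and
\[
A_t=\frac1n\sum_{z\in S_t}f(z)=\frac1n\ip{\sigma_t}f .
\]
Write $W_t=W(S_t)$. Since $|f|\le1$ and $|\psi_1(y)-1|\le C|y|/n$,
\begin{equation}\label{e.A}
\Bigl|A_t-\frac1n\sum_xh(x)\cos\frac{2\pi x}n\Bigr|\le\frac{CW_t}n,\qquad |A_t|\le2\sqrt{W_t}+1 .
\end{equation}
Put $H=n/\log^3n$ and $T=\lfloor\gamma^{-1}\log(n/\log^6n)\rfloor$. Choose a set $S_0$ of size $k$ whose interface is a graph within distance $2$ of $\frac H2\cos(2\pi x/n)$. Then $A_0=(\frac14+o(1))H$. By Lemma~\ref{l.flat} we may again neglect the event that $2H$-flatness fails before time $T$.

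Let $b_t=\beta(S_t)+\EE[\beta'(S_{t+1/2})\mid S_t]$. The definitions of $\beta$ and $\beta'$ give $\EE[W_{t+1}-W_t\mid S_t]=(1-\frac1n-b_t)/n$, so
\begin{equation}\label{e.b}
\EE b_t\le1+n\,\EE(W_t-W_{t+1}).
\end{equation}
By \eqref{e.dynkin} and \eqref{e.modes},
\[
\EE[A_{t+1}-A_t\mid S_t]=-\gamma\sum_x\cos\frac{2\pi x}n\;\EE\bigl[u_{S_t}(x,0)-u^{S_{t+1/2}}(x,0)\bigm|S_t\bigr].
\]
Apply Lemma~\ref{l.flow} with $\eps=\log^{-2}n$, and note that $|h_+-(1-h)_+-h|\le1$. Together with \eqref{e.count} and \eqref{e.A}, this yields
\[
A_{t+1}=(1-\gamma)A_t+\xi_t-\gamma r_t,\qquad
|r_t|\le C\Bigl(\frac{W_t}n+\frac{b_t+1}\eps+\eps\sqrt{W_t}\Bigr),
\]
where the $\xi_t$ are martingale differences with $|\xi_t|\le4/n$. With $g=(1-\gamma)^{-1}$,
\begin{equation}\label{e.duhamel}
g^TA_T=A_0+\sum_{t<T}g^{t+1}\xi_t-\gamma\sum_{t<T}g^{t+1}r_t .
\end{equation}

For $t\le T$, the number $g^t$ is comparable to $e^{\gamma t}$. In particular $g^T$ is comparable to $H/\log^3n$. The first sum in \eqref{e.duhamel} has $L^2$ norm $O(g^T)=o(H)$. For the second, Theorem~\ref{t.relax} applied on blocks of length $n^2$ gives
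\[
\gamma\sum_{t<T}g^t\,\EE W_t\le CH^2,\qquad \gamma\sum_{t<T}g^t\,\EE\sqrt{W_t}\le CH\log n .
\]
Summation by parts in \eqref{e.b} then gives
\[
\gamma\sum_{t<T}g^t\,\EE b_t\le C(g^T+H^2/n).
\]
Altogether,
\[
\gamma\sum_{t<T}g^t\,\EE|r_t|\le C\Bigl(\frac{g^T+H^2/n}\eps+\eps H\log n\Bigr)\le\frac{CH}{\log n}.
\]
Hence $A_T\ge c\log^3n$ with probability tending to $1$. Under $\pi$, the same statistic has mean absolute value $O(\sqrt{\log n})$, by \eqref{e.piW} and \eqref{e.A}. So $d(T)\to1$, and $T=t_*-O(n^2\log\log n)$. \qed

\section{A single discrepancy}\label{s.one}

In this section we fix $\theta\in(0,1/3)$ and put $H=2\lceil n^{1-\theta}\rceil$. Time runs over half-integers, and the first walker may have either color.

\subsection{The pair chain}\label{ss.pair}

Let $z\notin S$, and run the chains from $S$ and from $S\cup\{z\}$ using the same walks. We claim that they remain of the form $S_t$ and $S_t\cup\{Z_t\}$.

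Indeed, suppose that a blue walker leaves $S_t$ at a site other than $Z_t$. Then it stops there in both chains, and $Z_t$ is unchanged. If it leaves $S_t$ at $Z_t$, then it stops in the smaller chain and walks on in the larger one. Its final position is the new value of $Z$. Symmetrically, a red walker that hits $Z_t$ before $S_t$ stops in the larger chain and carries $Z$ to the site where it stops in the smaller one.

We call $(S_t,Z_t)$ the {\bf pair chain} and $S_t$ its {\bf base}. The portion of a walk that carries $Z$ is a {\bf move}. Concatenating the moves gives a path $\zeta$. Each step of $\zeta$ is uniformly distributed given the past, so $\zeta$ is a simple random walk on $V$. What we do not yet know is how fast it is traversed.

Let $\tau_H$ be the first time that $S_t$ or $S_t\cup\{Z_t\}$ is not $H$-flat. A {\bf dive} is an excursion of $\zeta$ that steps from row $-H$ to row $-H-1$ and ends on returning to row $-H$. Until $\tau_H$, dives occur only in blue moves. Let $N_t$ be the number of dives made by time $t$.

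\subsection{A harmonic function with a moving pole}

\begin{lemma}\label{l.speed}
Start the pair chain with $\tau_H>0$. For every bounded stopping time $\tau\le\tau_H$,
\[
\EE\tau\le Cn\,(\EE N_\tau+H),\qquad \EE N_\tau\le C\,(\EE\tau/n+H).
\]
\end{lemma}

\begin{proof}
On the infinite cylinder $\Z_n\times\Z$, let
\[
p_m(x)=\frac1n\sum_{j\in\Z_n}e^{2\pi ijx/n-\kappa_jm}
\]
be the probability that a walk from $(0,m)$ first hits row $0$ at $(x,0)$. Define $\varphi(x,y)=\sgn(y)\,p_{|y|}(x)$, and let $e=(0,1)$. The sum of $\varphi$ over row $y$ is $\sgn(y)$. On the infinite cylinder,
\begin{equation}\label{e.phi}
L\varphi=\delta_e-\delta_{-e},\qquad
|\varphi(w+e)-\varphi(w)|\le Cn^{-2}\quad\text{if }|y(w)|\ge\eps_0n .
\end{equation}
Put
\[
F(S,z)=\sum_{w\in S}\varphi(w-z)_++\sum_{w\in V\setminus S}\varphi(w-z)_- .
\]
This is a weighted count of the blue sites above $z$ and the red sites below $z$. It does not depend on the color of $z$, and it is invariant under symmetry. For $t\le\tau_H$ we have $0\le F(S_t,Z_t)\le CH$.

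Consider a blue half-step from $(S,z)$ before time $\tau_H$. Let $S^+=S\cup\{z\}$, and let
\[
\nu=\PP(X=z)=\sum_{w\sim z}u_S(w),\qquad \delta u=u_{S^+}-u_S=\nu\,G_{S^+}(z,\cdot).
\]
The function $\delta u$ is harmonic on $\{y\le-H\}$, so its sums over these rows have a common value $\lambda$. The sum over row $-H$ is the expected number of dives in this half-step. Summing instead over the bottom row, and using the symmetry of $G_{S^+}$,
\begin{equation}\label{e.lambda}
\lambda=n\nu\,u_{S^+}(z)=n\nu^2G_{S^+}(z,z)\ge n\nu^2/4 .
\end{equation}

The change in $F$ has two parts. First the base gains $X$, which adds $\varphi(X-z)$. By \eqref{e.dynkin} and \eqref{e.phi},
\begin{equation}\label{e.part1}
\EE\varphi(X-z)=-\frac1n+u_S(z-e)-u_S(z+e)+O(H/n^2).
\end{equation}
The error comes from the bottom row. There the Laplacian in $V$ of $\varphi(\cdot-z)$ is $O(n^{-2})$ and has sum zero, while $u_S$ is within $O(H/n)$ of a constant.

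Second, if $X=z$, the pole moves until it leaves $S^+$. By optional stopping this contributes $-\ip{\delta u}{LF(S^+,\cdot)}$. To compute the Laplacian, write
\[
F(S^+,w)=\sum_{w'}\bigl(1_{S^+}-1_{\{y<0\}}\bigr)(w')\,\varphi(w'-w)+\bigl|y(w)+\tfrac12\bigr|-\tfrac12 .
\]
By \eqref{e.phi}, away from the end rows,
\[
LF(S^+,\cdot)(w)=1_{S^+}(w+e)-1_{S^+}(w-e),
\]
and on the bottom row the Laplacian is $1+O(H/n)$. The second contribution is therefore
\begin{equation}\label{e.part2}
\sum_w\delta u(w)\bigl(1_{\{w+e\notin S^+\}}-1_{\{w-e\notin S^+\}}\bigr)-\bigl(1+O(H/n)\bigr)\lambda ,
\end{equation}
where the sum omits the bottom row. That sum is at most the probability that a move occurs and ends with an upward step, so it is at most $\nu$.

Add \eqref{e.part1} and \eqref{e.part2}, and use $u_S(z-e)\le\nu$ and \eqref{e.lambda}. The drift of $F$ is at most
\[
-(1-o(1))\Bigl(\frac1n+\lambda\Bigr)+4\sqrt{\lambda/n}.
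\]
Since $4\sqrt{\lambda/n}$ is at most both $\frac1{2n}+8\lambda$ and $\frac8n+\frac\lambda2$, the drift is at most
\begin{equation}\label{e.Fdrift}
\min\Bigl(-\frac1{3n}+8\lambda,\ \frac8n-\frac\lambda3\Bigr).
\end{equation}

By symmetry, \eqref{e.Fdrift} holds for red half-steps as well. In that case $\lambda$ is the expected increment of $N'_t$, the number of steps of $\zeta$ from row $H$ to row $H+1$. Summing up to time $\tau$ and using $0\le F\le CH$ gives
\[
\frac{2\,\EE\tau}{3n}\le8\,\EE(N_\tau+N'_\tau)+CH,\qquad
\frac13\EE(N_\tau+N'_\tau)\le\frac{16\,\EE\tau}n+CH .
\]
Finally, optional stopping for the function $y$ shows that $y(Z)$ has drift $\lambda$ in a blue half-step and $-\lambda$ in a red one. Hence $|\EE N_\tau-\EE N'_\tau|\le2H$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l.clock}
For each $\eta>0$ there is $K\ge4$ with the following property. Let $H\le r\le n/\log n$, and start the pair chain anywhere. With probability at least $1-\eta$, either $\tau_H\le Knr$ or both of the following hold.
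\begin{itemize}
\item[(a)] Up to time $nr$, the path $\zeta$ stays within distance $Kr$ of its starting point.
\item[(b)] By time $Knr$, it has made at least $r$ dives and at least $r^2$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\tau_H>0$, and if necessary extend $\zeta$ to an infinite simple random walk. It starts within distance $2r$ of row $-H$. Since $r=o(n)$, for any fixed $M$ its first $Mr^2$ steps avoid the end rows with probability $1-o(1)$.

By Lemma~\ref{l.speed}, $N_{nr\wedge\tau_H}\le Cr/\eta$ except with probability $\eta/4$. If $M$ is large, then except with probability $\eta/4$ the first $Mr^2$ steps of $\zeta$ start more than $Cr/\eta$ dives and stay within distance $Mr$. This proves (a).

For (b), let $\tau$ be the least of $\tau_H$, $n^3$ and the first time that $N_t\ge Mr$. A blue move ends on reaching row $H$ at the latest. So after any given dive it makes at most $2H$ further dives on average. Thus $\EE N_\tau\le Mr+2H+1$, and Lemma~\ref{l.speed} gives $\EE\tau\le CMnr$. For large $K$ we get $\tau\le Knr$ except with probability $\eta/4$. The first $r^2$ steps of $\zeta$ start $O(r)$ dives on average, and so fewer than $Mr$ except with probability $\eta/4$. This proves (b).
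\end{proof}

\subsection{Coalescence}

We now couple two pair chains $(S_t,Z_t)$ and $(S_t,Z'_t)$ that have the same base. In the {\bf basic coupling} they use the same walks throughout. This coupling alone would lose a factor of $\log n$, because a planar walk is slow to hit a point. We remove the loss by first bringing $Z$ and $Z'$ close together with a shared dive.

\begin{lemma}\label{l.meet}
There is $c_2>0$ with the following property. Let $\ell=n$ or $n/\log^3n\le\ell\le n/\log n$. Let $S\cup\{z\}$ and $S\cup\{z'\}$ be adjacent $(H-\sqrt n)$-flat sets of size $k$ or $k+1$, with $x(z)$ and $x(z')$ at distance at most $\ell$. Then the pair chains from $(S,z)$ and $(S,z')$ can be coupled, with a common base, so that
\[
\PP(Z_{n\ell}=Z'_{n\ell})\ge c_2 .
\]
\end{lemma}

\begin{proof}
Put
\[
m=n^{1-3\theta/4},\qquad r_1=n^{1-\theta/2},\qquad r_2=n^{1-\theta/4}.
\]
By Lemma~\ref{l.flat}, under any coupling all three sets remain $H$-flat until time $n^2$, except with probability $3n^{-20}$.

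\emph{Step 1: nearby particles.} Suppose that $Z$ and $Z'$ are within distance $r_1$, and use the basic coupling. Until they meet, at most one of them is moving at any moment. If the moving one reaches the other, they coincide from the end of that half-step on. So, as long as neither visits an end row, their difference performs a simple random walk, whatever the order in which they move.

A planar walk started within distance $r_1$ of the origin hits it within $r_2^2$ steps with probability at least
\[
1-\frac{\log r_1}{\log r_2}-o(1)\ge\theta/4 .
\]
During that many steps, an end row is reached with probability $o(1)$. Apply Lemma~\ref{l.clock}(b) with $r=r_2$ and $\eta=\theta/10$. We find that with probability at least $\theta/8$, either the particles meet within time $Cnr_2$ or flatness fails.

\emph{Step 2: the coupling.} Let $I$ be an arc of $\ell$ columns containing $x(z)$. A dive reaches depth of order $\ell$ with probability of order $1/\ell$. By the Poisson kernel estimate, a dive that starts within distance $2\ell$ of column $x(z)$ therefore ends in each column of $I$ with probability at least $c_1/\ell^2$, for some $c_1\in(0,1)$. Its endpoint can be sampled as a mixture: with probability $p=c_1/\ell$ it is uniform on $I$, and otherwise it has a residual law.

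Take $K$ from Lemma~\ref{l.clock} with $\eta=1/20$. Divide time into $J=\lfloor\ell/(K^2m)\rfloor$ windows of length $Knm$. Their total length is at most $n\ell/K$. For $j\le J$ and $i\le m$, take independent marks $(B_{j,i},\xi_{j,i})$, where $B_{j,i}$ is Bernoulli$(p)$ and $\xi_{j,i}$ is uniform on $I$.

The base is driven by its own walks. As before, these determine when each particle moves, and they determine the red moves. Blue moves use fresh randomness, separately for $Z$ and $Z'$, with one exception. Suppose that a particle's sets have stayed $H$-flat, and that its $i$th dive in window $j$, with $i\le m$, starts within distance $2\ell$ of column $x(z)$. Then this dive ends in column $\xi_{j,i}$ if $B_{j,i}=1$, and follows the residual law if $B_{j,i}=0$.

Each particle uses each mark at most once, and neither particle affects the base or the other particle. Hence, given everything up to the start of a window, each pair chain has the correct law during that window. At the end of the first window that contains a mark with $B_{j,i}=1$, or after the last window if there is none, switch to the basic coupling.

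\emph{Step 3: the shared dive.} Let $E_{j,i}$ be the event that $B_{j,i}=1$, all other marks have $B=0$, and $Z$ and $Z'$ are within distance $r_1$ at the end of window $j$. These events are disjoint. To estimate them we may ignore the switch. Condition on $B_{j,i}=1$. Flatness then fails with probability at most $3n^{-20}/p=o(1)$. Some other mark has $B=1$ with probability at most $pJm\le1/16$. For each particle there are three further ways to fail.

\begin{itemize}
\item It makes fewer than $i$ dives in window $j$. This is decided without the mark $(j,i)$. By Lemma~\ref{l.clock}(b) with $r=m$, it has probability at most $\eta+o(1)$.
\item Its $i$th dive in window $j$ starts more than $2\ell$ from column $x(z)$. This too is decided without the mark. It is impossible if $\ell=n$. Otherwise it has probability at most $\eta+o(1)$, by Lemma~\ref{l.clock}(a) with $r=\ell/K$.
\item After arriving at $(\xi_{j,i},-H)$, it travels more than $r_1/2$ before the window ends. After that arrival its pair chain evolves with the unconditioned law. The rest of the current move ends by row $H$, so its diameter exceeds $m$ with probability $O(H/m)=o(1)$. By Lemma~\ref{l.clock}(a) with $r=Km$, the later moves go farther than $K^2m$ with probability at most $\eta+o(1)$. Since $m+K^2m\le r_1/2$, this failure also has probability at most $\eta+o(1)$.
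\end{itemize}

The total is less than $1/2$, so $\PP(E_{j,i})\ge p/2$. The union of the $E_{j,i}$ thus has probability at least $pJm/2\ge c_1/(4K^2)$. On this union Step 1 applies at the time of the switch. The time used is at most $n\ell/K+Cnr_2\le n\ell$.
\end{proof}

\subsection{Forgetting one particle: Proof of Theorem \ref{t.one}}\label{ss.one}

For $0\le j\le\log^2n$, let $D_j(t,\ell)$ be the largest total variation distance, after time $t$, between chains started from adjacent sets $S\cup\{z\}$ and $S\cup\{z'\}$ satisfying the following conditions:
\begin{itemize}
\item both sets are $(n^{1-\theta}+2j\sqrt n)$-flat;
\item $x(z)$ and $x(z')$ are at distance at most $\ell$;
\item either the sets have size $k$ and blue moves first, or they have size $k+1$ and red moves first.
\end{itemize}
The quantity $D_j(t,\ell)$ is nonincreasing in $t$ and nondecreasing in $j$ and $\ell$. Taking $\ell=n$ imposes no restriction on $z$ and $z'$. The index $j$ only records the slow loss of flatness allowed by Lemma~\ref{l.flat}. It will remain $O(\log n)$, so Lemma~\ref{l.meet} always applies.

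Lemma~\ref{l.meet} with $\ell=n$ gives
\begin{equation}\label{e.global}
D_j(t+n^2,n)\le(1-c_2)D_{j+1}(t,n)+Cn^{-20}.
\end{equation}
For smaller $\ell$, combine Lemma~\ref{l.meet} with Lemma~\ref{l.clock}(a), applied to each pair chain. With $K=K(\eta)$ this gives
\[
D_j(t+n\ell,\ell)\le(1-c_2)D_{j+1}(t,3K\ell)+2\eta D_{j+1}(t,n)+Cn^{-20}.
\]
Choose $J_0$, and then $\eta$, so that $(1-c_2)^{J_0}+2J_0\eta\le1/8$. Iterate the last inequality $J_0$ times. For $\ell$ of order $n/\log^2n$ we obtain
\begin{equation}\label{e.local}
D_j(t+Cn\ell,\ell)\le\tfrac18D_{j+J_0}(t,n)+Cn^{-20}.
\end{equation}

Inequality \eqref{e.local} acts much faster than \eqref{e.global}, but only on nearby pairs. We next trade a distant pair for two nearby ones. Let $\ell=\lceil n/\log^2n\rceil$, and let $K$ now be the constant of Lemma~\ref{l.clock} for $\eta=1/40$. We claim that
\begin{equation}\label{e.steer}
D_j(t+n\ell,n)\le\frac1\ell+2D_{j+1}(t,3K\ell)+\tfrac18D_{j+1}(t,n)+Cn^{-20}.
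\end{equation}

Let $A=S\cup\{z\}$ and $A'=S\cup\{z'\}$. If $x(z)$ and $x(z')$ are within distance $3K\ell$, there is nothing to prove. Otherwise, let $I$ and $I'$ be arcs of $\ell$ columns containing $x(z)$ and $x(z')$ respectively. Regard each blue walker as an infinite walk. The columns $\chi_1,\dots,\chi_{n\ell}$ in which the next $n\ell$ blue walks first hit row $-H$ are independent and uniform.

Choose one of these walks uniformly at random. In the chain from $A$, condition it to have $\chi\in I'$. In the chain from $A'$, condition it to have $\chi\in I$. After averaging over the choice, the law of the walks driving the first chain has density
\[
\frac1{\ell^2}\sum_{i=1}^{n\ell}1_{\{\chi_i\in I'\}}
\]
with respect to their original law. This density has mean $1$ and variance at most $\ell^{-2}$. The same holds for the second chain. So the two modifications together cost at most $1/\ell$ in total variation.

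Use the basic coupling until the time $s$ at which the chosen walk is released. Just after this half-step, the two states are
\[
S_s\cup\{Z_s,X'\}\qquad\text{and}\qquad S_s\cup\{Z'_s,X\},
\]
where $X'$ and $X$ are the stopping sites of the conditioned walks. From then on both chains evolve without conditioning. Except with probability $Cn^{-20}$, both states are flat enough for the index $j+1$. They can always be joined by at most two adjacencies, through a set lying between their intersection and their union.

With probability at least $1-2\eta-o(1)\ge15/16$, the sites $Z_s$ and $Z'_s$ are within horizontal distance $K\ell$ of $z$ and $z'$ respectively, and $X$ and $X'$ are within horizontal distance $2\ell$ of $z$ and $z'$ respectively. The first assertion is Lemma~\ref{l.clock}(a). The second holds because a walk from row $-H$ travels distance $\ell$ before reaching row $H$ with probability $O(H/\ell)$. On this event $Z_s\ne Z'_s$. The set $S_s\cup\{Z_s,Z'_s\}$ is then equal or adjacent to each of the two states, and the exchanged sites are at horizontal distance at most $3K\ell$. The triangle inequality gives \eqref{e.steer}.

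Substituting \eqref{e.local}, at scale $3K\ell$, into \eqref{e.steer} yields
\[
D_j(t+Cn\ell,n)\le\tfrac12D_{j+J_0+1}(t,n)+2/\ell .
\]
Iterate this $\lceil\log_2n\rceil$ times. The time used is $O(n\ell\log n)=o(n^2)$. Hence
\[
D_j(n^2,n)\le5/\ell\le\frac{5\log^2n}n\qquad\text{for all }j\le\log n .
\]
Theorem~\ref{t.one} now follows from $\lfloor t/n^2\rfloor-1$ applications of \eqref{e.global}. \qed

\subsection{Cutoff: Proof of the upper bound in Theorem \ref{t.cutoff}}

Start from an arbitrary set of size $k$. By Corollary~\ref{c.flat}, at a time $t_0=O(n^2\log\log n)$ the state is $n/(2\log^2n)$-flat with probability at least $1-n^{-19}$. Apply Theorem~\ref{t.relax} from time $t_0$, with $t=\lceil t_*\rceil$. There is then a deterministic integer
\[
t_1\in[t_0+t_*,\ t_0+t_*+n^2]\qquad\text{with}\qquad\EE W(S_{t_1})\le C\log n .
\]
Let $S'$ be an independent sample from $\pi$. By \eqref{e.count} and \eqref{e.piW},
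\[
\EE|S_{t_1}\triangle S'|\le Cn\sqrt{\log n}.
\]

Fix $\theta\in(0,1/3)$, depending only on $\alpha$, so small that $C_2\theta n^2\log n\le t_*$. By Corollary~\ref{c.flat}, both $S_{t_1}$ and $S'$ are $n^{1-\theta}$-flat with probability at least $1-2n^{-19}$. In that case, join them by $\frac12|S_{t_1}\triangle S'|$ adjacencies, through sets lying between their intersection and their union. All these sets are $n^{1-\theta}$-flat. For $n^2\le t\le n^2\log n$, Theorem~\ref{t.one} and the triangle inequality give
\[
\|P^{t_1+t}(S_0,\cdot)-\pi\|_{\TV}\le C(\log n)^{5/2}e^{-ct/n^2}+Cn^{-18}.
\]
The right side tends to zero for $t=\lceil3c^{-1}n^2\log\log n\rceil$, uniformly in $S_0$. The left side is nonincreasing in time, and $t_1+t\le t_*+Cn^2\log\log n$. This completes the proof of Theorem~\ref{t.cutoff}. \qed

\end{document}
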